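\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tf}{{t^{\star}}}
\newcommand{\zf}{{z^{\star}}}
\newcommand{\taf}{{\tau^{\star}}}
\newcommand{\X}{\vec{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\title{A short proof of the intermediate disorder limit for\\
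multi-layer semi-discrete directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nica's theorem that the multi-layer O'Connell--Yor
partition function converges, under intermediate disorder scaling, to the
continuum partition function of O'Connell and Warren. We obtain the full
statement: convergence in every $L^p$ under a coupling, jointly in the number
of layers and the endpoint. The new ingredient is a pointwise bound on the
correlation functions of non-intersecting Poisson bridges, valid on all of
space-time, which comes from inserting columns into a rectangular Young
tableau. With this bound, the theorem follows from Scheff\'e's lemma and
dominated convergence.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and main results}

Fix a number of layers $d\in\bN=\{1,2,\ldots\}$, an inverse temperature
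$\beta>0$ and an endpoint $(\tf,\zf)\in(0,\infty)\times\bR$. Given a white noise
$\xi$ on $(0,\infty)\times\bR$, the multi-layer continuum partition function of
O'Connell and Warren \cite{OW} is
\begin{equation}\label{eq:cZ}
\cZ_d^\beta(\tf,\zf)=\rho(\tf,\zf)^d\bigg(1+\sum_{k=1}^\infty\beta^k
\int_{\Delta_k(\tf)}\int_{\bR^k}\psi_k(\vec t,\vec z)\,
\xi(\dd t_1,\dd z_1)\cdots\xi(\dd t_k,\dd z_k)\bigg).
\end{equation}
Here
\[
\Delta_k(\tf)=\{0<t_1<\cdots<t_k<\tf\},\qquad
\rho(t,z)=(2\pi t)^{-1/2}e^{-z^2/2t},
\]
and $\psi_k$ is the $k$-point correlation function of $d$ non-intersecting
Brownian bridges from $(0,0)$ to $(\tf,\zf)$, recalled in Definition
\ref{def:NIBb}.

For one layer, \eqref{eq:cZ} solves the multiplicative stochastic heat equation.
Alberts, Khanin and Quastel \cite{AKQ} obtained it as the limit of lattice
polymers of length $N$ at inverse temperature of order $N^{-1/4}$, which they
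called the intermediate disorder regime. Corwin and Nica \cite{CN} extended
this to $d$ non-intersecting lattice paths. We are concerned with the
semi-discrete polymer of O'Connell and Yor \cite{OY}, in the multi-layer form
that O'Connell \cite{OC} connected to the quantum Toda lattice.

\begin{defn}\label{def:Z}
Let $\taf>0$ and $m\in\bN$. Consider the $d$-tuples $\X=(X_1,\ldots,X_d)$ of
right-continuous paths $[0,\taf]\to\bN$ in which $X_j$ starts at $j$ and makes
exactly $m$ jumps, all of size $+1$, and
\[
X_1(\tau)<\cdots<X_d(\tau)\qquad\text{for all }\tau\in[0,\taf].
\]
Such a tuple is determined by its $dm$ jump times. Let $\bP$ be normalized
Lebesgue measure on the allowed jump times, and $\bE$ its expectation. Given an
environment of independent standard Brownian motions $B_1,B_2,\ldots$, the
energy and the partition function are
\[
H(\X)=\sum_{j=1}^d\int_0^{\taf}\dd B_{X_j(\tau)}(\tau),\qquad
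Z_d^\beta(\taf,m)=\bE\big[\exp\big(\beta H(\X)\big)\big].
\]
Thus $H(\X)$ adds up the increments of each $B_x$ over the time intervals that
the paths spend at level $x$.
\end{defn}

Our aim is to give a simple proof of the following result.

\begin{thm}[Nica {\cite[Theorem 1.2]{Nica}}]\label{thm:main}
Suppose that $N^{1/4}\beta_N\to\beta>0$. For each $N$ the Brownian environment
can be constructed from $\xi$ in such a way that, for all $d\in\bN$, $\tf>0$,
$\zf\in\bR$ and $1\le p<\infty$,
\begin{equation}\label{eq:main}
Z_d^{\beta_N}\big(\tf N,\lfloor \tf N+\zf\sqrt N\rfloor\big)
\exp\Big(-\frac d2\,\tf N\beta_N^2\Big)
\longrightarrow\frac{\cZ_d^\beta(\tf,\zf)}{\rho(\tf,\zf)^d}
\qquad\text{in }L^p\text{ as }N\to\infty.
\end{equation}
In particular \eqref{eq:main} holds in distribution, and in the sense of finite
dimensional distributions of processes indexed by $(d,\tf,\zf)$.
\end{thm}

As in the works above, we compare the two sides chaos by chaos. The kernels on
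the left are the rescaled correlation functions $\psi_k^{(N)}$ of $\X$
(Definition \ref{def:psiN}), and what must be shown about them is the following.
Its first assertion is Theorem 1.5 of \cite{Nica}.

\begin{thm}\label{thm:L2}
Fix $d,\tf,\zf$. For each $k\ge1$ we have $\psi_k^{(N)}\to\psi_k$ in
$L^2(\Delta_k(\tf)\times\bR^k)$. Moreover, there are constants $C$ and $N_0$
such that for all $k\ge1$ and $N\ge N_0$,
\begin{equation}\label{eq:norms}
\max\Big\{\big\Vert\psi_k^{(N)}\big\Vert_{L^2}^2,\ \norm{\psi_k}_{L^2}^2\Big\}
\le\frac{C^k}{\Gamma\big(\frac{k+1}2\big)}.
\end{equation}
\end{thm}

The difficulty is that the paths are packed together at both ends, where the
conditioning on non-intersection is singular. The proof in \cite{Nica}, which
builds on \cite{CN} and \cite{OW}, splits space-time into four regions. Two are
treated by asymptotics of a Krawtchouk correlation kernel. The other two, and
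the tail of the chaos series, require exponential moments of the overlap time
of two independent ensembles. These rest on a KMT coupling, inverse gap
estimates and a discrete Tanaka formula. We know of no other proof of Theorem
\ref{thm:main} for $d\ge2$. The case $d=1$ goes back to unpublished work of
Moreno Flores, Quastel and Remenik; see \cite[Section 4]{Cor} and \cite{GRSS}.

We replace all of these estimates by one inequality, valid on the whole domain:
with $t_0=0$ and $t_{k+1}=\tf$,
\begin{equation}\label{eq:key}
\psi_k^{(N)}(\vec t,\vec z)\le A^k\prod_{r=0}^k
\Big(\frac{t_{r+1}-t_r}{\tf}\Big)^{-1/2},\qquad A=A(d,\tf).
\end{equation}
The order in which the paths jump is a uniform standard Young tableau of shape
$d\times m$, and it is independent of the set of times at which jumps occur.
The jump times supply the product in \eqref{eq:key}, through a bound on a
multinomial probability. The tableau costs only a constant to the power $k$,
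because a tableau with $k$ marked steps can be encoded as a tableau with $k$
more columns (Lemma \ref{lem:insert}). Once \eqref{eq:key} is known, it is
enough to prove $L^1$ convergence in $\vec z$ at fixed times, and this is given
by Scheff\'e's lemma.

\begin{rem}
To our knowledge, Lemma \ref{lem:insert} and the global bound \eqref{eq:key}
are new. The surrounding ideas are not. The white noise coupling and the use of
hypercontractivity follow \cite[Section 2]{Nica}; for $d=1$ the coupling is in
\cite{Cor}. Away from the endpoints and on bounded spatial sets, a bound by
inverse square roots of time gaps appears in \cite{CN} and
\cite[Section 3.4]{Nica}, as does the device of multiplying it by the total mass
$d^k$. The encoding of non-intersecting Poisson paths by tableaux is in
\cite{NicaRS} and \cite{GR}, and is used in \cite[Section 2.6]{Nica} to compute
a volume. The order of the jumps is also separated from their times in
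\cite[Section 4.4]{Nica}, there in order to apply Tanaka's formula.
\end{rem}

\subsection{Applications}

Theorem \ref{thm:main} is the input from which Nica identifies the KPZ line
ensemble of Corwin and Hammond \cite{CH} with logarithms of ratios of the
functions $\cZ_d^1$, up to explicit constants. We refer to
\cite[Section 1.2]{Nica} for this and further corollaries, and to \cite{DS} for
a recent account.

The proof here has two by-products. First, \eqref{eq:norms} shows that the
series \eqref{eq:cZ} converges in $L^2$. This theorem of O'Connell and Warren,
proved in \cite{OW} with intersection local times, is therefore recovered rather
than assumed. Second, $\lfloor\tf N+\zf\sqrt N\rfloor$ may be replaced in
\eqref{eq:main} by any integers $m_N$ with $(m_N-\tf N)/\sqrt N\to\zf$, since we
use no other property of this sequence.

\subsection{Outline}

Section \ref{sec:main} defines the correlation functions and the coupling, and
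deduces Theorems \ref{thm:main} and \ref{thm:L2} from Propositions
\ref{prop:L1} and \ref{prop:bound}. These are proved in Sections \ref{sec:KM}
and \ref{sec:tab} respectively. The appendix records elementary facts about
Poisson probabilities. Beyond the definition of the Brownian bridges, we quote
only the Karlin--McGregor formula, the hook length formula, and standard
properties of Wiener chaos. Each is stated where it is used.

\subsection{Notation}

From now on $d,\tf,\zf$ are fixed. We set
\[
m=m_N=\lfloor\tf N+\zf\sqrt N\rfloor,\qquad
L_N(t,z)=\lfloor Nt+\sqrt N z\rfloor,
\]
and $\X$ denotes the ensemble of Definition \ref{def:Z} with $\taf=N\tf$ and
this $m$. We always take $N\ge N_0$, where $N_0$ is chosen so that
$m_N\ge N\tf/2$ for all such $N$. The notation $x\in\X(\tau)$ means that
$X_j(\tau)=x$ for some $j$.

For $\vec t\in\Delta_k(\tf)$ we put $t_0=0$, $t_{k+1}=\tf$ and
\[
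s_r=t_{r+1}-t_r\quad(0\le r\le k),\qquad
w_k(\vec t\,)=\prod_{r=0}^k(s_r/\tf)^{-1/2}.
\]
We also write
\begin{gather*}
\bW=\{y\in\bR^d:y_1<\cdots<y_d\},\qquad h(y)=\prod_{i<j}(y_j-y_i),\qquad
\kappa=\tfrac12d(d-1),\\
\delta(n)=(n+1,\ldots,n+d),\qquad h_0=h(\delta(n))=\prod_{j=1}^{d-1}j!.
\end{gather*}
The Poisson weights are $\mu(a,n)=e^{-a}a^n/n!$ for $n\ge0$ and $\mu(a,n)=0$ for
$n<0$. The symbols $\bP,\bE$ refer to the paths, and $\cP,\cE$ to the noise.

\section{Definitions and Proof of Main Results}\label{sec:main}

\subsection{Non-intersecting Brownian bridges}

We recall the construction from \cite[Section 2]{OW}. With respect to the
measure $h(y)^2\dd y$ on $\bW$, Dyson Brownian motion has the symmetric
transition density
\[
Q_s(x,y)=\frac{\det[\rho(s,y_j-x_i)]_{i,j=1}^d}{h(x)h(y)}.
\]
This extends continuously to the closure of $\bW\times\bW$, and at
$x=(a,\ldots,a)$ it equals $h_0^{-1}s^{-\kappa}\prod_j\rho(s,y_j-a)$.

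\begin{defn}[Non-intersecting Brownian bridges]\label{def:NIBb}
Let $\vec D$ be the Markov bridge of Dyson Brownian motion from
$y^0=(0,\ldots,0)$ at time $0$ to $y^{k+1}=(\zf,\ldots,\zf)$ at time $\tf$. That
is, for $\vec t\in\Delta_k(\tf)$ the vector $(\vec D(t_1),\ldots,\vec D(t_k))$
takes values in $\bW^k$ and has the probability density
\begin{align}
g(y^1,\ldots,y^k)
&=\frac{\prod_{r=0}^kQ_{s_r}(y^r,y^{r+1})}{Q_{\tf}(y^0,y^{k+1})}
\prod_{r=1}^kh(y^r)^2\notag\\
&=\Big(\frac{\tf}{s_0s_k}\Big)^{\kappa}\,
\frac{h(y^1)h(y^k)}{h_0\,\rho(\tf,\zf)^d}
\prod_{j=1}^d\rho(s_0,y^1_j)\rho(s_k,\zf-y^k_j)
\prod_{r=1}^{k-1}\det\big[\rho(s_r,y^{r+1}_j-y^r_i)\big].\label{eq:g}
\end{align}
The $k$-point correlation function $\psi_k(\vec t,\cdot)$ is the sum, over
$(j_1,\ldots,j_k)\in\{1,\ldots,d\}^k$, of the densities of
$(D_{j_1}(t_1),\ldots,D_{j_k}(t_k))$. It is thus a sum of $d^k$ marginals of $g$.
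\end{defn}

\subsection{Non-intersecting Poisson bridges}

Run $d$ independent rate one Poisson processes from $\delta(0)$. On the event
that each makes $m$ jumps by time $N\tf$, the jump times have a constant
density. Hence $\X$ has the law of these processes conditioned not to meet and
to end at $\delta(m)$. The Karlin--McGregor formula \cite{KM} says that for
$x,x'\in\bW\cap\bZ^d$, the probability that independent rate one Poisson
processes go from $x$ to $x'$ in time $\sigma$ without meeting is
\[
q_\sigma(x,x')=\det\big[\mu(\sigma,x'_j-x_i)\big]_{i,j=1}^d.
\]
By the Markov property, for $\vec t\in\Delta_k(\tf)$ and
$x^1,\ldots,x^k\in\bW\cap\bZ^d$,
\begin{equation}\label{eq:fdd}
\bP\big(\X(Nt_r)=x^r,\ 1\le r\le k\big)
=\frac{\prod_{r=0}^kq_{Ns_r}(x^r,x^{r+1})}{q_{N\tf}(x^0,x^{k+1})},
\qquad x^0=\delta(0),\quad x^{k+1}=\delta(m).
\end{equation}

\begin{defn}[Rescaled correlation functions]\label{def:psiN}
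For $\vec t\in\Delta_k(\tf)$ and $\vec z\in\bR^k$, let
\[
\psi_k^{(N)}(\vec t,\vec z)
=N^{k/2}\,\bP\big(L_N(t_r,z_r)\in\X(Nt_r),\ 1\le r\le k\big).
\]
\end{defn}

For each $t$ and $x$, the set $\{z:L_N(t,z)=x\}$ is an interval of length
$N^{-1/2}$. Since $\X$ always occupies exactly $d$ levels, the two correlation
functions have the same total mass:
\begin{equation}\label{eq:mass}
\int_{\bR^k}\psi_k^{(N)}(\vec t,\vec z)\,\dd\vec z=d^k
=\int_{\bR^k}\psi_k(\vec t,\vec z)\,\dd\vec z.
\end{equation}

\subsection{White noise and the coupling}

For $u\in L^2(\Delta_k(\infty)\times\bR^k)$, let $I_k(u)$ be the time-ordered
$k$-fold integral of $u$ against $\xi$, as in \eqref{eq:cZ}. Kernels defined on
$\Delta_k(\tf)\times\bR^k$ are extended by zero. We need three standard facts
\cite[Chapters 3, 5 and 7]{Janson}.
\begin{enumerate}
\item[(W1)] $\cE[I_k(u)I_\ell(u')]$ equals $\langle u,u'\rangle$ if $k=\ell$
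and $0$ otherwise. Every square integrable function $F$ of $\xi$ has a unique
expansion $F=\cE[F]+\sum_{k\ge1}I_k(u_k)$ in $L^2(\cP)$.
\item[(W2)] For $\phi\in L^2((0,\infty)\times\bR)$, we have
$\exp\big(I_1(\phi)-\frac12\norm{\phi}_{L^2}^2\big)
=1+\sum_{k\ge1}I_k(\phi^{\otimes k})$.
\item[(W3)] (Hypercontractivity.) For $p\ge2$, we have
$\norm{I_k(u)}_{L^p(\cP)}\le(p-1)^{k/2}\norm{u}_{L^2}$.
\end{enumerate}

For $x\in\bN$ and $\tau\ge0$ define
\begin{equation}\label{eq:coupling}
B_x^{(N)}(\tau)=N^{3/4}\,I_1\big(\one\{(t,z):Nt\le\tau,\ L_N(t,z)=x\}\big).
\end{equation}
The set in \eqref{eq:coupling} has area $\tau N^{-3/2}$. These sets increase
with $\tau$ and are disjoint for different $x$. So continuous versions of
$B_1^{(N)},B_2^{(N)},\ldots$ are independent standard Brownian motions, and we
use them as the environment. They do not depend on $d$, $\tf$ or $\zf$.

\begin{lem}\label{lem:chaos}
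Let $b_N=N^{1/4}\beta_N$, and let $W_N$ be the left side of \eqref{eq:main} in
the environment \eqref{eq:coupling}. Then, in $L^2(\cP)$,
\[
W_N=1+\sum_{k\ge1}b_N^k\,I_k\big(\psi_k^{(N)}\big).
\]
\end{lem}

\begin{proof}
For fixed $\X$, the energy is a finite sum of increments of the processes
\eqref{eq:coupling}. As the paths never share a level, $\beta_NH(\X)=I_1(\phi_{\X})$
almost surely, where
\[
\phi_{\X}(t,z)=\beta_NN^{3/4}\,\one\{t<\tf,\ L_N(t,z)\in\X(Nt)\},
\qquad\norm{\phi_{\X}}_{L^2}^2=d\,\tf N\beta_N^2.
\]
We have $W_N=\bE[F_{\X}]$ with
$F_{\X}=\exp\big(\beta_NH(\X)-\frac12\Vert\phi_{\X}\Vert_{L^2}^2\big)$. Here
$\cE[F_{\X}]=1$ and $\cE[F_{\X}^2]=\exp(d\,\tf N\beta_N^2)$ for every $\X$.
Therefore $W_N$ has mean one and lies in $L^2(\cP)$, and Fubini's theorem
applies to $F_{\X}I_k(u)$ for any square integrable kernel $u$. By (W1), (W2)
and Definition \ref{def:psiN},
\[
\cE\big[W_NI_k(u)\big]=\bE\big[\langle\phi_{\X}^{\otimes k},u\rangle\big]
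=\big\langle b_N^k\psi_k^{(N)},u\big\rangle.
\]
This identifies the kernels in the expansion (W1) of $W_N$.
\end{proof}

\subsection{Convergence of chaos series -- Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Theorem \ref{thm:L2}]
We may assume $p\ge2$. The right side of \eqref{eq:main} is
$W=1+\sum_{k\ge1}\beta^kI_k(\psi_k)$. By \eqref{eq:norms} and (W3), this series
and the one in Lemma \ref{lem:chaos} converge absolutely in $L^p(\cP)$, and
\[
\norm{W_N-W}_{L^p(\cP)}\le\sum_{k\ge1}(p-1)^{k/2}
\big\Vert b_N^k\psi_k^{(N)}-\beta^k\psi_k\big\Vert_{L^2}.
\]
Each term tends to zero by Theorem \ref{thm:L2}, because $b_N\to\beta$. With
$b=\sup_N|b_N|$, the $k$-th term is at most
\[
2\big(b^2C(p-1)\big)^{k/2}\,\Gamma\big(\tfrac{k+1}2\big)^{-1/2},
\]
which is summable and does not depend on $N$. Dominated convergence gives
\eqref{eq:main}. The same coupling serves for every $(d,\tf,\zf)$. So for
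finitely many such indices the left sides converge jointly in probability, and
hence jointly in distribution.
\end{proof}

\subsection{\texorpdfstring{$L^2$}{L2} convergence -- Proof of Theorem \ref{thm:L2}}

Theorem \ref{thm:L2} follows from the next two propositions, which are proved in
Sections \ref{sec:KM} and \ref{sec:tab}.

\begin{prop}\label{prop:L1}
For every $k\ge1$ and $\vec t\in\Delta_k(\tf)$, we have
$\psi_k^{(N)}(\vec t,\cdot)\to\psi_k(\vec t,\cdot)$ in $L^1(\bR^k)$.
\end{prop}

\begin{prop}\label{prop:bound}
Let $A=e\,d^{d+1}\sqrt{2/\tf}$. For all $N\ge N_0$, $k\ge1$,
$\vec t\in\Delta_k(\tf)$ and $\vec z\in\bR^k$,
\[
\psi_k^{(N)}(\vec t,\vec z)\le A^kw_k(\vec t\,).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:L2}]
Fix $\vec t$. The functions $\psi_k^{(N)}(\vec t,\cdot)$ take values in
$[0,A^kw_k(\vec t\,)]$, so their $L^1$ limit $\psi_k(\vec t,\cdot)$ does too,
almost everywhere. Hence
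\begin{equation}\label{eq:interp}
\int_{\bR^k}\big|\psi_k^{(N)}-\psi_k\big|^2\,\dd\vec z
\le A^kw_k(\vec t\,)\int_{\bR^k}\big|\psi_k^{(N)}-\psi_k\big|\,\dd\vec z.
\end{equation}
The right side tends to zero by Proposition \ref{prop:L1}, and by
\eqref{eq:mass} it is at most $2(Ad)^kw_k(\vec t\,)$. This bound is integrable
in $\vec t$, by Dirichlet's integral
\[
\int_{\Delta_k(\tf)}w_k(\vec t\,)\,\dd\vec t
=\frac{(\tf)^k\,\pi^{(k+1)/2}}{\Gamma\big(\frac{k+1}2\big)}
\le\frac{(\pi\tf)^k}{\Gamma\big(\frac{k+1}2\big)}.
\]
Integrating \eqref{eq:interp} over $\vec t$ and using dominated convergence
proves the $L^2$ convergence. In the same way, $\int(\psi_k^{(N)})^2\,\dd\vec z$
and $\int\psi_k^2\,\dd\vec z$ are at most $(Ad)^kw_k(\vec t\,)$. This gives
\eqref{eq:norms} with $C=\pi\tf Ad$.
\end{proof}

\section{Convergence at Fixed Times -- Proof of Proposition \ref{prop:L1}}
\label{sec:KM}

The determinants in \eqref{eq:fdd} that involve a packed configuration have a
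well-known product form (see, for example, \cite{KOR}).

\begin{lem}\label{lem:packed}
For $\sigma>0$ and $x\in\bW\cap\bZ^d$,
\begin{align*}
q_\sigma(\delta(0),x)&=\sigma^{-\kappa}h(x)\prod_{j=1}^d\mu(\sigma,x_j-1),\\
q_\sigma(x,\delta(m))&=\sigma^{-\kappa}h(x)\prod_{j=1}^d\mu(\sigma,m+d-x_j).
\end{align*}
\end{lem}

\begin{proof}
For every integer $x_j$ and $1\le i\le d$,
\[
\mu(\sigma,x_j-i)=\mu(\sigma,x_j-1)\,\sigma^{-(i-1)}\prod_{\ell=1}^{i-1}(x_j-\ell).
\]
The last product is a monic polynomial of degree $i-1$ in $x_j$, so the first
formula is Vandermonde's determinant. For the second, let
$x'_j=m+d+1-x_{d+1-j}$. Transposing the matrix and reversing the order of both
its rows and its columns shows that
$q_\sigma(x,\delta(m))=q_\sigma(\delta(0),x')$, and $h(x')=h(x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L1}]
Fix $\vec t$. For $y=(y^1,\ldots,y^k)\in(\bR^d)^k$, put $x^r_j=L_N(t_r,y^r_j)$
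and
\[
g_N(y)=N^{dk/2}\,\bP\big(\X(Nt_r)=x^r,\ 1\le r\le k\big).
\]
This is a probability density on $(\bR^d)^k$. Its marginal in the coordinates
$(y^1_{j_1},\ldots,y^k_{j_k})$, evaluated at $\vec z$, is
\[
N^{k/2}\,\bP\big(X_{j_r}(Nt_r)=L_N(t_r,z_r),\ 1\le r\le k\big).
\]
These events are disjoint for different $(j_1,\ldots,j_k)$, so the $d^k$
marginals add up to $\psi_k^{(N)}(\vec t,\vec z)$. The same marginals of $g$
(extended by zero off $\bW^k$) add up to $\psi_k(\vec t,\vec z)$. Hence
\[
\big\Vert\psi_k^{(N)}(\vec t,\cdot)-\psi_k(\vec t,\cdot)\big\Vert_{L^1}
\le d^k\norm{g_N-g}_{L^1}=2d^k\int_{\bW^k}(g-g_N)^+,
\]
where the equality holds because $g_N$ and $g$ both have mass one. By dominated
convergence (this is Scheff\'e's lemma), it suffices to show that
$g_N(y)\to g(y)$ for each $y\in\bW^k$.

For such $y$ and large $N$, each $x^r$ lies in $\bW$, so \eqref{eq:fdd} applies.
Also $N^{-\kappa/2}h(x^r)\to h(y^r)$. Lemma \ref{lem:packed} and the local limit
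theorem, Lemma \ref{lem:poisson}(iii), give
\begin{align*}
N^{d/2}\,q_{Ns_r}(x^r,x^{r+1})
&\to\det\big[\rho(s_r,y^{r+1}_j-y^r_i)\big]\qquad(1\le r\le k-1),\\
N^{(d+\kappa)/2}\,q_{Ns_0}(\delta(0),x^1)
&\to s_0^{-\kappa}\,h(y^1)\prod\nolimits_j\rho(s_0,y^1_j),\\
N^{(d+\kappa)/2}\,q_{Ns_k}(x^k,\delta(m))
&\to s_k^{-\kappa}\,h(y^k)\prod\nolimits_j\rho(s_k,\zf-y^k_j),\\
N^{d/2+\kappa}\,q_{N\tf}(\delta(0),\delta(m))
&\to(\tf)^{-\kappa}\,h_0\,\rho(\tf,\zf)^d>0.
\end{align*}
Insert these in \eqref{eq:fdd}. The powers of $N$ combine to
$(k-1)\frac d2+(d+\kappa)-(\frac d2+\kappa)=\frac{dk}2$, and the limit of
$g_N(y)$ is exactly \eqref{eq:g}.
\end{proof}

\section{Young Tableaux}\label{sec:tab}

A $d\times m$ \emph{tableau} is an array $S(i,c)$, $1\le i\le d$, $1\le c\le m$,
that contains each of $1,\ldots,dm$ once and increases in both $i$ and $c$. Let
$f_m$ be the number of these. The hook length formula \cite{FRT} gives
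$f_m=(dm)!\prod_{i=0}^{d-1}i!/(m+i)!$, and therefore, for every $m\ge1$,
\begin{equation}\label{eq:hook}
\frac{f_{m+1}}{f_m}=\prod_{i=1}^d\frac{dm+i}{m+i}\le d^d.
\end{equation}
We adopt the convention $S(i,0)=0$ and $S(i,m+1)=dm+1$. For $0\le n\le dm$ and
$0\le c\le m$, row $i$ then contains exactly $c$ of the numbers $1,\ldots,n$ if
and only if $S(i,c)\le n<S(i,c+1)$.

\subsection{Inserting columns}

\begin{lem}\label{lem:insert}
Fix $i_1,\ldots,i_k\in\{1,\ldots,d\}$ and $c_1,\ldots,c_k\in\{0,\ldots,m\}$.
There are at most $f_{m+k}$ tuples $(S,n_1,\ldots,n_k)$ consisting of a
$d\times m$ tableau $S$ and integers $n_1\le\cdots\le n_k$ such that
\begin{equation}\label{eq:marks}
S(i_r,c_r)\le n_r<S(i_r,c_r+1)\qquad\text{for }1\le r\le k.
\end{equation}
\end{lem}

\begin{proof}
We map these tuples injectively to $d\times(m+k)$ tableaux. For each $r$, form a
new column $v_r$ whose $i$-th entry is the point of the interval
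$[S(i,c_r),S(i,c_r+1)]$ nearest to $n_r+\frac12$:
\[
v_r(i)=\min\Big\{\max\big\{n_r+\tfrac12,\ S(i,c_r)\big\},\ S(i,c_r+1)\Big\}.
\]
Insert $v_r$ between columns $c_r$ and $c_r+1$ of $S$, that is, at the far left
if $c_r=0$ and at the far right if $c_r=m$. Columns that go into the same gap
are placed in order of increasing $r$.

The formula for $v_r(i)$ is nondecreasing in each of $n_r$, $S(i,c_r)$ and
$S(i,c_r+1)$. So $v_r(i)$ is nondecreasing in $i$, and $v_r(i)\le v_{r'}(i)$
whenever $r<r'$ and $c_r=c_{r'}$. The resulting $d\times(m+k)$ array therefore
has nondecreasing rows and columns. Replace its entries by their ranks, breaking
ties first by row index and then by column index. This produces a
$d\times(m+k)$ tableau $S'$.

The positions of the old and new columns depend only on the fixed numbers
$c_1,\ldots,c_k$. Since the entries of $S$ are distinct, $S$ is recovered from
the relative order of the entries of $S'$ in the old columns. By
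\eqref{eq:marks} we have $v_r(i_r)=n_r+\frac12$, which exceeds exactly $n_r$
entries of $S$ and equals none of them. So $n_r$ is recovered as the number of
entries of $S'$ in the old columns that are smaller than the entry of $S'$ in
the cell of $v_r(i_r)$.
\end{proof}

\begin{rem}
Here is the map for $d=3$, $m=2$, $k=1$, $(i_1,c_1)=(2,1)$ and $n_1=3$:
\[
\begin{pmatrix}1&2\\3&5\\4&6\end{pmatrix}
\longmapsto
\begin{pmatrix}1&\mathbf{2}&2\\3&\mathbf{3.5}&5\\4&\mathbf{4}&6\end{pmatrix}
\longmapsto
\begin{pmatrix}1&\mathbf{2}&3\\4&\mathbf{5}&8\\6&\mathbf{7}&9\end{pmatrix}.
\]
In the last array, three entries of the outer columns are smaller than the
central entry, which recovers $n_1=3$.
\end{rem}

\subsection{The uniform bound -- Proof of Proposition \ref{prop:bound}}

Let $\theta(i,c)$ be the time of the $c$-th jump of $X_{d+1-i}$, so that the
first row belongs to the top path. Let $S(i,c)$ be the rank of $\theta(i,c)$
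among all $dm$ jump times, and let $\nu(\tau)$ be the total number of jumps in
$[0,\tau]$.

\begin{lem}\label{lem:clock}
Under $\bP$, the array $S$ is a uniformly distributed $d\times m$ tableau,
independent of the process $\nu$. For all $\vec t\in\Delta_k(\tf)$ and all
integers $0\le n_1\le\cdots\le n_k\le dm$,
\[
\bP\big(\nu(Nt_r)=n_r,\ 1\le r\le k\big)\le e\,(dm)^{-k/2}\,w_k(\vec t\,).
\]
\end{lem}

\begin{proof}
The paths $X_j$ and $X_{j+1}$ start one level apart. So $X_j<X_{j+1}$ at all
times if and only if, for every $c$, the $c$-th jump of $X_{j+1}$ comes no later
than that of $X_j$. Thus $\theta$ is an array of independent uniform variables
on $(0,N\tf)$, conditioned on the event that its ranks form a tableau. Before
conditioning, the ranks are a uniform permutation independent of the order
statistics. The conditioning involves only the ranks. Hence $S$ is a uniform
tableau independent of $\nu$, and $\nu$ has the law of the counting function of
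$dm$ independent uniform points.

The increments of $\nu$ are therefore multinomial. Put $n_0=0$, $n_{k+1}=dm$ and
$\ell_r=n_{r+1}-n_r$. By Lemma \ref{lem:poisson}(i) and (ii), the probability in
question is
\[
(dm)!\prod_{r=0}^k\frac{(s_r/\tf)^{\ell_r}}{\ell_r!}
=\frac{\prod_{r=0}^k\mu(dm\,s_r/\tf,\ell_r)}{\mu(dm,dm)}
\le e\sqrt{dm}\,\prod_{r=0}^k\Big(\frac{dm\,s_r}{\tf}\Big)^{-1/2},
\]
which is the stated bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
Fix $(j_1,\ldots,j_k)\in\{1,\ldots,d\}^k$, and let $G$ be the event that
$X_{j_r}(Nt_r)=L_N(t_r,z_r)$ for all $r$. Put $i_r=d+1-j_r$ and
$c_r=L_N(t_r,z_r)-j_r$. The event $G$ says that, for each $r$, the path in row
$i_r$ has made exactly $c_r$ jumps by time $Nt_r$. It is empty unless all $c_r$
lie in $\{0,\ldots,m\}$. In that case it is the event that \eqref{eq:marks}
holds with $n_r=\nu(Nt_r)$. By Lemma \ref{lem:clock}, Lemma \ref{lem:insert} and
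\eqref{eq:hook},
\begin{align*}
\bP(G)&=\sum_{n_1\le\cdots\le n_k}\bP\big(\nu(Nt_r)=n_r,\ 1\le r\le k\big)\,
\bP\big(S\text{ satisfies }\eqref{eq:marks}\big)\\
&\le e\,(dm)^{-k/2}\,w_k(\vec t\,)\,\frac{f_{m+k}}{f_m}
\ \le\ e\,(dm)^{-k/2}\,d^{dk}\,w_k(\vec t\,).
\end{align*}
Sum over the $d^k$ choices of $(j_1,\ldots,j_k)$ and multiply by $N^{k/2}$.
Since $dm\ge N\tf/2$,
\[
\psi_k^{(N)}(\vec t,\vec z)
\le e\,d^{(d+1)k}\,(2/\tf)^{k/2}\,w_k(\vec t\,)\le A^kw_k(\vec t\,).\qedhere
\]
\end{proof}

\appendix

\section{Appendix: Facts about Poisson probabilities}

\begin{lem}\label{lem:poisson}
The Poisson weights have the following properties.
\begin{enumerate}
\item[(i)] $\mu(a,n)\le a^{-1/2}$ for all $a>0$ and $n\in\bZ$.
\item[(ii)] $\mu(n,n)\ge1/(e\sqrt n)$ for all $n\in\bN$.
\item[(iii)] If $s>0$ and the integers $n_N$ satisfy $(n_N-Ns)/\sqrt N\to z$,
then $\sqrt N\,\mu(Ns,n_N)\to\rho(s,z)$.
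\end{enumerate}
\end{lem}

\begin{proof}
Part (ii) is Stirling's bound $n!\le e\,n^{n+1/2}e^{-n}$. For the other two, use
Fourier inversion:
\[
\mu(a,n)=\frac1{2\pi}\int_{-\pi}^{\pi}
\exp\big(a(e^{\mathrm{i}\omega}-1)-\mathrm{i}n\omega\big)\,\dd\omega.
\]
The integrand has modulus $e^{-a(1-\cos\omega)}\le e^{-2a\omega^2/\pi^2}$.
Integrating this bound over $\bR$ gives $\mu(a,n)\le\sqrt{\pi/(8a)}$, which
implies (i). For (iii), substitute $\omega=\eta/\sqrt N$. The integrand is then
dominated by $e^{-2s\eta^2/\pi^2}$ and tends to $e^{-s\eta^2/2-\mathrm{i}z\eta}$,
whose integral over $\bR$ is $2\pi\rho(s,z)$.
\end{proof}

\end{document}
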